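\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dav}{d_{\mathrm{av}}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Dispersion-managed solitons of arbitrary period]{Existence and analyticity of dispersion-managed solitons of arbitrary period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herr, Hundertmark, Marzuola and Van Hoose proved that energy maximizers for the dispersion-managed NLS with zero average dispersion are analytic on tori of sufficiently large length $L$. We settle the problem for every $L>0$: maximizers exist if and only if $4\pi/L^2$ is not an integer, and they are always analytic. The existence part answers a question of Adekoya and Albert. More generally, every stationary solution is analytic unless its frequency is twice its mean intensity. The strip of analyticity of the maximizers is uniform as $L\to\infty$, and the maximal energy converges exponentially fast to its value on the line. Examples show that stationary solutions need not be entire.
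\end{abstract}

\maketitle

\section{Introduction}

Periodic signals in an optical fiber with strong dispersion management are modelled by the Gabitov--Turitsyn equation \cite{GT}
\begin{equation}\label{eq:GT}
 iv_t+\dav v_{xx}+Q(v)=0,\qquad Q(v)=\int_0^1T_r^{-1}\big(|T_rv|^2T_rv\big)\,dr,
\end{equation}
posed on $\T_L=\R/L\Z$. Here $T_r=e^{ir\partial_x^2}$, and $\dav\in\R$ is the average dispersion. A stationary wave $e^{i\omega t}f(x)$ solves \eqref{eq:GT} when
\begin{equation}\label{eq:stat}
 \omega f-\dav f''=Q(f).
\end{equation}
By a weak solution we mean an $f\in L^2(\T_L)$ that satisfies \eqref{eq:stat} in the sense of distributions. Our main concern is the case $\dav=0$, in which the linear part provides no smoothing. In rough terms, we prove the following.

\begin{thm}[Informal]
Let $\dav=0$. Whatever the period, a stationary wave is analytic unless its frequency is twice its mean intensity. No energy maximizer has this frequency. Maximizers exist exactly when $4\pi/L^2$ is not an integer, and their strip of analyticity does not collapse as $L\to\infty$.
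\end{thm}

We first describe what was known. On the line with $\dav=0$, maximizers were constructed by Kunze \cite{K} and shown to be smooth by Stanislavova \cite{S}. All weak solutions decay in space and in frequency. Superpolynomial decay is due to Hundertmark and Lee \cite{HL09}, and exponential decay to Erdo\u{g}an, Hundertmark and Lee \cite{EHL}; see \cite{GH} for $\dav\ge0$. Lushnikov's formal asymptotics \cite{Lu} predict that the decay is no faster than exponential.

On the torus, the variational problem is
\begin{equation}\label{eq:max}
 \omega_1(L)=\sup_{\|f\|_{L^2(\T_L)}=1}\cQ(f),\qquad \cQ(f)=\int_0^1\int_{\T_L}|T_rf|^4\,dx\,dr .
\end{equation}
Its maximizers are exactly the mass-$1$ weak solutions of \eqref{eq:stat} with $\dav=0$ and $\omega=\omega_1(L)$. We write $\cQ_\R$ and $\omega_1^*$ for the corresponding functional and supremum on the line. The quantity that governs \eqref{eq:max} is the gap
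\[
 \gamma(L)=\omega_1(L)-\frac2L .
\]
Adekoya and Albert \cite[Theorem 2.1 and Section 5]{AA} showed that $\gamma(L)\ge0$, that maximizers exist if $\gamma(L)>0$, and that there are none if $4\pi/L^2\in\N$. Using explicit test functions, they verified $\gamma(L)>0$ for $L$ larger than about $3.9$. They left open whether maximizers exist for all $L>2\sqrt\pi\approx3.54$.

The closest work to ours is that of Herr, Hundertmark, Marzuola and Van Hoose \cite{HHMV}. For sufficiently large $L$, they prove that the Fourier coefficients of maximizers decay exponentially. Their argument applies to any mass-$1$ solution with $\omega>0$, once $L$ exceeds a threshold depending on $\omega$. They also prove \cite[Proposition 5.1]{HHMV} that
\begin{equation}\label{eq:liminf}
 \liminf_{L\to\infty}\omega_1(L)\ge\omega_1^*>0 .
\end{equation}
They conjecture that $\omega_1(L)\to\omega_1^*$ \cite[Remark 5.2]{HHMV}, and they raise the question of the width of the strip of analyticity, for which they obtain no uniform bound.

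We now state our results precisely. The first removes the restriction on the period, and it covers all frequencies but one.

\begin{thm}\label{thm:all}
Let $L>0$ and $\omega,\dav\in\R$, and let $f$ be a weak solution of \eqref{eq:stat}. If $\dav=0$, assume that
\begin{equation}\label{eq:nonres}
 \omega\ne \frac2L\|f\|_{L^2}^2 .
\end{equation}
Then $|\hat f(k)|\le Ce^{-c|k|}$ for some $c,C>0$. In particular, $f$ is analytic.
\end{thm}

The second gives the answer for maximizers at every period.

\begin{thm}\label{thm:max}
Let $L>0$. The following are equivalent:
\[
 \text{\rm(a) } 4\pi/L^2\notin\N;\qquad \text{\rm(b) }\gamma(L)>0;\qquad \text{\rm(c) \eqref{eq:max} has a maximizer}.
\]
When they hold, every maximizer $f$ satisfies
\begin{equation}\label{eq:strip}
 \sum_{k\in\Z}e^{2\mu\frac{2\pi}{L}|k-k_0|}\,|\hat f(k)|^2\le9,\qquad \mu=c_*\gamma(L)^8,
\end{equation}
for some $k_0\in\Z$, where $c_*>0$ is an absolute constant. Thus $f$ is holomorphic in $|\operatorname{Im}x|<\mu$. For each $L_0>2\sqrt\pi$, the number $\mu$ is bounded away from zero for $L\ge L_0$.
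\end{thm}

These maximizers are never constants or plane waves, since those have energy $1/L$. The uniform strip leads to a quantitative form of the conjectured limit.

\begin{thm}\label{thm:large}
There are $c,C>0$ such that, for all sufficiently large $L$,
\[
 |\omega_1(L)-\omega_1^*|\le Ce^{-cL},
\]
and every maximizer satisfies $|f(x)|\le Ce^{-c|x|}$ on $[-L/2,L/2]$ after a translation. If $f_n$ are maximizers for periods $L_n\to\infty$, then, after translations and modulations, a subsequence of $\bone_{[-L_n/2,L_n/2]}f_n$ converges in $L^2(\R)$ to a maximizer on the line.
\end{thm}

Finally, the conclusion of Theorem \ref{thm:all} cannot be improved to superexponential decay.

\begin{thm}\label{thm:sharp}
Let $\dav=0$ and $8\pi/L^2=j/l^2$, where $j,l\in\N$ and $j\equiv1\pmod4$. Such periods are dense in $(0,\infty)$. Then there are weak solutions with $\omega>0$ that satisfy \eqref{eq:nonres} and whose maximal strips of analyticity are arbitrarily narrow.
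\end{thm}

Theorem \ref{thm:all} also holds for other piecewise constant dispersion maps, and in that class \eqref{eq:nonres} cannot be dropped (Proposition \ref{pro:rough}). For the particular map in \eqref{eq:GT}, we do not know whether any nonzero solution violates \eqref{eq:nonres}. We also do not decide whether maximizers can be entire, and we do not claim that the exponent $8$ in \eqref{eq:strip} is optimal.

Two observations drive the proofs. First, large $L$ is needed in \cite{HHMV} because the periodic bilinear estimate stops improving once the frequency separation exceeds $L^2$. The resonant interactions responsible for this can be summed exactly, and their main effect is to shift $\omega$ by $2\|f\|_{L^2}^2/L$. Second, on long discrete chirps the energy is a difference of two values of the series $\sum d(n)\sin(nx)/n$, where $d$ is the divisor function. The logarithmic singularity of this series forces the gap to be positive.

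Section \ref{sec:not} fixes notation. Section \ref{sec:multi} contains the multilinear estimate and a localization bound. Theorem \ref{thm:all} is proved in Section \ref{sec:exp}, Theorem \ref{thm:max} in Section \ref{sec:gap}, and Theorem \ref{thm:large} in Section \ref{sec:large}. The examples are in Section \ref{sec:ex}.

\section{Notation}\label{sec:not}

We write $X\lesssim Y$ for $X\le CY$, and $\|\cdot\|$ for the norm of $L^2$ or $\ell^2$. Set
\[
 h=\frac{2\pi}L,\qquad B=h^2,\qquad D=-i\partial_x,\qquad \sinc y=\frac{\sin y}y .
\]
Thus $4\pi/L^2\in\N$ if and only if $B\in\pi\N$. The Fourier coefficients are $\hat f(k)=L^{-1/2}\int_{\T_L}fe^{-ihkx}dx$. We describe $f$ by the coefficients $a_k=e^{-iBk^2/2}\hat f(k)$ of $T_{1/2}f$, so that $\|a\|=\|f\|$.

Since $k^2+(k+p+q)^2-(k+p)^2-(k+q)^2=2pq$, the $k$-th coefficient of $T_{1/2}Q(f)$ is
\[
 \frac1L\sum_{p,q\in\Z}\sinc(Bpq)\,a_{k+p}a_{k+q}\overline{a_{k+p+q}} .
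\]
The terms with $pq=0$ add up to $L^{-1}(2\|a\|^2-|a_k|^2)a_k$. We denote the rest by
\[
 N(a)_k=\frac1L\sum_{p,q\neq0}\sinc(Bpq)\,a_{k+p}a_{k+q}\overline{a_{k+p+q}} .
\]
Then \eqref{eq:stat} is equivalent to
\begin{equation}\label{eq:F}
 \Big(\omega-\frac2L\|a\|^2+\dav h^2k^2+\frac1L|a_k|^2\Big)a_k=N(a)_k,\qquad k\in\Z,
\end{equation}
and
\begin{equation}\label{eq:G}
 \cQ(f)=\frac2L\|a\|^4+G(a),\qquad G(a)=\langle a,N(a)\rangle-\frac1L\sum_k|a_k|^4 .
\end{equation}
These identities are immediate for trigonometric polynomials, and they extend to $L^2$ by Lemma \ref{lem:multi} and density. This is the usual Wick ordering of the periodic cubic nonlinearity, and \eqref{eq:G} appears in \cite[Section 3]{AA}.

We have $\gamma(L)=\sup_{\|a\|=1}G(a)$. The functional $G$ is invariant under shifts of $a$, which act on $f$ by a modulation, a translation and a phase. We call a unit vector $a$ \emph{centered} if $\sum_{k>0}|a_k|^2$ and $\sum_{k<0}|a_k|^2$ are both at most $\frac12$. Every unit vector has a centered shift.

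\section{The Multilinear Estimate and Frequency Localization}\label{sec:multi}

For $R\ge0$ define
\[
 \K_R(a,b,c,d)=\frac1L\sum_{\substack{p,q\ne0\\ h\max(|p|,|q|)\ge R}}|\sinc(Bpq)|\sum_k|a_kb_{k+p}c_{k+q}d_{k+p+q}| .
\]
Put $\Delta(R)=\frac4\pi$ for $R\le1$, and $\Delta(R)=\frac4\pi\,\frac{1+\log R}R$ for $R\ge1$. The following lemma is a version of estimates in \cite[Section 3]{AA}. What matters for us is that $\Delta$ is independent of $L$ and tends to zero.

\begin{lem}[Multilinear estimate]\label{lem:multi}
For all $L>0$ and $R\ge0$,
\[
 \K_R(a,b,c,d)\le\Delta(R)\,\|a\|\|b\|\|c\|\|d\| .
\]
In particular, $\gamma(L)\le4/\pi$.
\end{lem}

\begin{proof}
By symmetry, it suffices to bound the part with $|p|\le|q|$ by half the right side. On this part $|\sinc(Bpq)|\le\phi(h|p|)$, where
\[
 \phi(t)=\min\Big(1,\frac1{t\max(t,R)}\Big).
\]
For fixed $p$, the sum over all $k$ and $q$ factors as $\sum_k|a_kb_{k+p}|\sum_j|c_jd_{j+p}|$, which is at most $\|a\|\|b\|\|c\|\|d\|$. Since $\phi$ is nonincreasing,
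\[
 \frac1L\sum_{p\ne0}\phi(h|p|)\le\frac1\pi\int_0^\infty\phi(t)\,dt=\frac12\Delta(R).\qedhere
\]
\end{proof}

We will use the lemma together with the following fact: if two of the indices $k$, $k+p$, $k+q$, $k+p+q$ differ by at least $2R/h$, then $h\max(|p|,|q|)\ge R$.

Next we show that near-maximizers cannot split in frequency. The argument is in the spirit of the tightness bounds of \cite{HL12}.

\begin{lem}[Localization]\label{lem:loc}
Suppose that $\gamma=\gamma(L)>0$. For every centered unit vector $a$ and every $\tau\ge1$,
\[
 \gamma\sum_{h|k|>\tau}|a_k|^2\le2\big(\gamma-G(a)\big)+C\tau^{-1/4},
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Divide $(0,\tau]$ into $n=\lfloor\sqrt\tau\rfloor$ intervals of length $R=\tau/n\ge\sqrt\tau$. One of them, say $J$, satisfies $\sum_{hk\in J}|a_k|^2\le1/n$. Let $a^-$ and $a^+$ be the parts of $a$ with $hk$ to the left and to the right of $J$. Then $x=\|a^+\|^2\le\frac12$.

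In $\langle a,N(a)\rangle$, the terms with an index in $h^{-1}J$ contribute at most $4\Delta(0)n^{-1/2}$. The terms involving both $a^-$ and $a^+$ contribute at most $\Delta(R/2)$. Removing entries can only increase the last term of $G$. Hence, by homogeneity,
\begin{align*}
 G(a)&\le G(a^-)+G(a^+)+C\tau^{-1/4}\\
 &\le\gamma\big((1-x)^2+x^2\big)+C\tau^{-1/4}\le\gamma(1-x)+C\tau^{-1/4}.
\end{align*}
Since $\sum_{hk>\tau}|a_k|^2\le x$, this bounds the right tail. The left tail is treated in the same way.
\end{proof}

\section{Exponential Decay}\label{sec:exp}

We use bounded subadditive weights and a continuity argument, as in \cite{EHL} and \cite[Section 4]{HHMV}, but we apply them to $N$ in place of $Q$.

\begin{pro}\label{pro:exp}
Let $L>0$, $0<\kappa\le2$, $\tau>0$ and $\|a\|=1$. Suppose that $\kappa|a_k|\le|N(a)_k|$ whenever $h|k|>\tau$, and that
\begin{equation}\label{eq:small}
 \beta^2:=\sum_{h|k|>\tau}|a_k|^2\le\frac\kappa{256},\qquad\Delta(\tau)\le\frac{\kappa^{3/2}}{500}.
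\end{equation}
Then $\sum_ke^{2h|k|/(5\tau)}|a_k|^2\le9$.
\end{pro}

\begin{proof}
Fix $n\in\N$. For $0\le\mu\le1/(5\tau)$, let $w_k=e^{\mu\min(h|k|,n)}$. Since $k=(k+p)+(k+q)-(k+p+q)$, we have
\[
 w_k\le w_{k+p}w_{k+q}w_{k+p+q}.
\]
Also $w_k\le2$ for $h|k|\le3\tau$. Set
\[
 b_k=w_k|a_k|,\qquad b'=b\,\bone_{h|k|>\tau},\qquad b''=b\,\bone_{h|k|>3\tau},\qquad\nu=\nu(\mu)=\|b''\| .
\]
Then $\|b\|\le2+\nu$ and $\|b'\|\le2\beta+\nu$.

By hypothesis, $\kappa\nu^2\le\sum_{h|k|>3\tau}w_k^2|a_k||N(a)_k|$. Expand $N$. In each term, either all three inner indices exceed $\tau/h$ in modulus, or one of them differs from $k$ by more than $2\tau/h$. Therefore
\begin{equation}\label{eq:cons}
\begin{aligned}
 \kappa\nu^2&\le\K_\tau(b'',b,b,b)+\K_0(b'',b',b',b')\\
 &\le\nu\Big(\Delta(\tau)(2+\nu)^3+\frac4\pi(2\beta+\nu)^3\Big).
\end{aligned}
\end{equation}
If $\nu=\sqrt\kappa/8$, then \eqref{eq:small} and \eqref{eq:cons} give $\frac18\le\frac{27}{500}+\frac1{16\pi}$, which is false. The function $\nu(\mu)$ is continuous, and $\nu(0)\le\beta<\sqrt\kappa/8$. So $\nu(\mu)<\sqrt\kappa/8$ on the whole interval, and $\|b\|\le3$ at $\mu=1/(5\tau)$. Let $n\to\infty$ and use monotone convergence.
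\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The scaling $(f,\omega,\dav)\mapsto(\lambda f,\lambda^2\omega,\lambda^2\dav)$ lets us assume $\|f\|=1$. Since $a_k\to0$, the bracket in \eqref{eq:F} has modulus at least some $\kappa\in(0,2]$ for all large $|k|$. All hypotheses of Proposition \ref{pro:exp} then hold for large $\tau$.
\end{proof}

\section{Positivity of the Gap}\label{sec:gap}

For $0<\eps<\frac12$ and $x\in\R$, let
\[
 S_\eps(x)=\sum_{p,q\ge1}e^{-\eps pq}\,\frac{\sin(pqx)}{pq},\qquad |x|_*=\dist(x,2\pi\Z).
\]
These are the Abel means of $\sum d(n)\sin(nx)/n$. The logarithmic singularity of this series at $0$ is classical; see Wilton \cite{W} and \cite{BM}. We need to know that the growth is strictly slower at every other point, and this has an elementary proof.

\begin{lem}\label{lem:S}
For fixed $t>0$,
\begin{equation}\label{eq:S1}
 S_\eps(t\eps)=\arctan(t)\log\frac1\eps+O_t(1).
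\end{equation}
Uniformly in $x\in\R$,
\begin{equation}\label{eq:S2}
 |S_\eps(x)|\le\Big(\frac\pi2-\frac{|x|_*}4\Big)\log\frac1\eps+O(1).
\end{equation}
\end{lem}

\begin{proof}
Summing in $q$ gives
\[
 S_\eps(x)=\sum_{p\ge1}\frac{A(p\eps,px)}p,\qquad A(u,y)=\arctan\frac{\sin y}{e^u-\cos y}.
\]
Since $|A(u,y)|\le1/u$, the terms with $p>1/\eps$ contribute $O(1)$. For $0<u\le1$ we have $A(u,tu)=\arctan t+O_t(u)$. Summing over $p\le1/\eps$ proves \eqref{eq:S1}.

Replacing $e^u$ by $1$ shows that $|A(u,y)|\le\frac12(\pi-|y|_*)$. Moreover, $|px|_*+|(p+1)x|_*\ge|x|_*$. Pairing each odd $p$ with $p+1$, we obtain
\[
 \sum_{p\le1/\eps}\frac{|A(p\eps,px)|}p\le\Big(\pi-\frac{|x|_*}2\Big)\sum_{\substack{p\le1/\eps\\p\text{ odd}}}\frac1p ,
\]
which gives \eqref{eq:S2}.
\end{proof}

\begin{pro}\label{pro:gap}
If $B\notin\pi\N$, then $\gamma(L)>0$.
\end{pro}

\begin{proof}
Suppose instead that $G\le0$ on $\ell^2$. For $\theta\in\R$ and $n\in\N$, take the chirp
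\[
 a_k=e^{-i\theta k^2/2}\,\bone_{1\le k\le n}.
\]
The product $\overline{a_k}a_{k+p}a_{k+q}\overline{a_{k+p+q}}$ equals $e^{i\theta pq}$ for exactly $(n-|p|-|q|)_+$ values of $k$, and it vanishes for the others. So $G(a)\le0$ reads
\[
 4\sum_{p,q\ge1}\Big(1-\frac{p+q}n\Big)_+\frac{\sin(Bpq)\cos(\theta pq)}{pq}\le B .
\]
This holds for all $\theta$, so it is preserved by convolution in $\theta$ with the Poisson kernel. The convolution inserts the factor $e^{-\eps pq}$. Letting $n\to\infty$ afterwards, we find
\begin{equation}\label{eq:contra}
 S_\eps(B-\theta)+S_\eps(B+\theta)\le\frac B2\qquad\text{for all $\theta$ and $\eps$}.
\end{equation}
By assumption $\eta=|2B|_*>0$. Fix $t$ with $\arctan t\ge\frac\pi2-\frac\eta8$, and put $\theta=B-t\eps$. Then $|B+\theta|_*\ge\eta-t\eps$. By Lemma \ref{lem:S}, the left side of \eqref{eq:contra} is at least $\frac\eta8\log\frac1\eps-O_t(1)$. This is a contradiction for small $\eps$.
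\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Proposition \ref{pro:gap} shows that (a) implies (b). The other two implications are due to \cite{AA}, and they are short in our notation. If (b) holds, a centered maximizing sequence is precompact in $\ell^2$ by Lemma \ref{lem:loc}. As $G$ is continuous, (c) follows. If (a) fails, then $N=0$ and $G(a)=-L^{-1}\sum|a_k|^4$. Its supremum on the unit sphere is $0$ and is not attained, so (c) fails.

Now let $a$ correspond to a maximizer, shifted so that it is centered, and write $\gamma=\gamma(L)\in(0,4/\pi]$. Equation \eqref{eq:F} becomes
\[
 \big(\gamma+L^{-1}|a_k|^2\big)a_k=N(a)_k,
\]
so $\gamma|a_k|\le|N(a)_k|$ for all $k$. Take $\tau=C_1\gamma^{-8}$. Lemma \ref{lem:loc} and the bound $\Delta(\tau)\lesssim\tau^{-1/2}$ give
\[
 \sum_{h|k|>\tau}|a_k|^2\lesssim C_1^{-1/4}\gamma,\qquad\Delta(\tau)\lesssim C_1^{-1/2}\gamma^4 .
\]
So \eqref{eq:small} holds with $\kappa=\gamma$ if $C_1$ is a large absolute constant. Proposition \ref{pro:exp} yields \eqref{eq:strip} with $c_*=1/(5C_1)$.

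Finally, $\gamma(L)$ is the supremum of $G(a)$ over finitely supported unit vectors, and each such $G(a)$ is continuous in $L$. Hence $\gamma$ is lower semicontinuous. It is positive on $(2\sqrt\pi,\infty)$, and $\liminf_{L\to\infty}\gamma(L)>0$ by \eqref{eq:liminf}. It is therefore bounded away from zero on $[L_0,\infty)$.
\end{proof}

\section{Asymptotics as $L\to\infty$}\label{sec:large}

In this section $L\ge4$, and all constants are independent of $L$ and of the maximizer. By Theorem \ref{thm:max}, $\omega_1(L)$ is bounded above and away from zero. Moreover, there is a fixed $\mu>0$ such that every maximizer satisfies
\begin{equation}\label{eq:unif}
 \|e^{\mu|D|}f\|\le3
\end{equation}
after a modulation. Put $u(r)=T_rf$. After a translation, the maximum of $|u|$ over $[0,1]\times\T_L$ is attained at a point with $x=0$. We then call $f$ \emph{normalized}. Since $\cQ(f)\le\max|u|^2$,
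\begin{equation}\label{eq:nonvan}
 \max_{0\le r\le1}|u(r,0)|^2\ge\omega_1(L)\gtrsim1 .
\end{equation}
By \eqref{eq:unif} and Cauchy--Schwarz, $L^{-1/2}\sum_ke^{\mu h|k|/2}|a_k|\lesssim1$. So each derivative of $u$ is uniformly bounded, and Young's inequality gives
\begin{equation}\label{eq:cube}
 \big\|e^{\mu|D|/2}\big(|u|^2u\big)(r)\big\|\lesssim1 .
\end{equation}

\begin{pro}\label{pro:comp}
Let $f_n$ be normalized maximizers for periods $L_n\to\infty$. Along a subsequence, $\bone_{[-L_n/2,L_n/2]}f_n$ converges in $L^2(\R)$ to a maximizer $\psi$ on the line, and $T_rf_n\to T_r\psi$ in $C^\infty_{\mathrm{loc}}([0,1]\times\R)$.
\end{pro}

\begin{proof}
Along a subsequence, $\omega_1(L_n)\to\omega$, and $u_n=T_rf_n$ converges in $C^\infty_{\mathrm{loc}}$ to some $u$. Let $\psi=u(0)$. Fatou's lemma gives $\|\psi\|\le1$. For a Schwartz function $\varphi$, testing against the periodization of $\varphi$ gives
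\[
 \int_\R\overline{T_r\varphi}\,u_n(r)=\int_\R\overline\varphi f_n,\qquad
 \omega_1(L_n)\int_\R\overline\varphi f_n=\int_0^1\int_\R\overline{T_r\varphi}\,|u_n|^2u_n .
\]
Both identities pass to the limit by dominated convergence. The first shows that $u(r)=T_r\psi$, so $\psi\ne0$ by \eqref{eq:nonvan}. In the limit of the second we let $\varphi\to\psi$ in $L^2(\R)$ and obtain
\[
 \omega\|\psi\|^2=\cQ_\R(\psi)\le\omega_1^*\|\psi\|^4 .
\]
Since $\omega\ge\omega_1^*$ by \eqref{eq:liminf}, we conclude that $\|\psi\|=1$ and $\cQ_\R(\psi)=\omega_1^*$. Weak convergence and equality of the norms give convergence in $L^2(\R)$.
\end{proof}

To obtain a rate we need decay in space. For $g\in L^2(\T_L)$ and $s\ge0$, let $\|g\|_s$ be the $L^2$ norm of $g$ over $\{x\in\T_L:\dist(x,L\Z)\ge s\}$.

\begin{lem}[Spatial quasilocality]\label{lem:prop}
There are $c,C>0$, depending only on $\mu$, such that for $|r|\le1$, $s\ge0$ and $t\ge1$,
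\[
 \|T_rg\|_{s+t}\le\|g\|_s+Ce^{-ct}\|e^{\mu|D|/2}g\| .
\]
\end{lem}

\begin{proof}
Consider the entire function
\[
 m(\xi)=\frac2{\sqrt{\pi t}}\int_{-t/8}^{t/8}e^{-4(\xi-\eta)^2/t}\,d\eta .
\]
On $\R$ we have $0\le m\le1$, and $1-m(\xi)\le e^{-t/64}$ for $|\xi|\le t/16$. Hence $\|(1-m(D))g\|\lesssim e^{-ct}\|e^{\mu|D|/2}g\|$.

The operator $T_rm(D)$ is convolution over $\R$ with
\[
 K(x)=\frac1{2\pi}\int_\R e^{ix\xi-ir\xi^2}m(\xi)\,d\xi .
\]
Shift the contour to $\R+i\sgn x$ and use $|m(\xi\pm i)|\le e^{4/t}m(\xi)$. This gives
\[
 |K(x)|\lesssim e^{-|x|}\int_\R e^{2|\xi|}m(\xi)\,d\xi\lesssim e^{-|x|+t/2}.
\]
Write $g=g_1+g_2$, where $g_1$ is the part of $g$ on $\dist(x,L\Z)\ge s$. Then $\|T_rm(D)g_1\|\le\|g\|_s$, while
\[
 \|T_rm(D)g_2\|_{s+t}\le\|g\|\int_{|x|\ge t}|K|\lesssim e^{-t/2}\|g\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The last assertion is Proposition \ref{pro:comp}. Let $f$ be a normalized maximizer and let $s\ge4$. Apply Lemma \ref{lem:prop} with $t=s/4$, using \eqref{eq:unif}, \eqref{eq:cube} and the equation $\omega_1(L)f=Q(f)$. We get
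\[
 \|f\|_{2s}\lesssim\sup_r\big\||u|^2u\big\|_{7s/4}+e^{-cs},\qquad\sup_r\|u\|_{5s/4}\lesssim\|f\|_s+e^{-cs}.
\]
The inequality $|u(x)|^2\lesssim\|u\|_{L^2(x-1,x+1)}\|u\|_{H^1}$ shows that $\||u|^2u\|_{7s/4}\lesssim\|u\|_{5s/4}^2$. After decreasing $c$, we arrive at
\[
 \|f\|_{2s}\le C_2\big(\|f\|_s^2+e^{-2cs}\big).
\]
So $y(s)=(C_2+1)(\|f\|_s+e^{-cs})$ satisfies $y(2s)\le y(s)^2$.

There is an $s_0\ge4$ such that $y(s_0)\le\frac12$ for all normalized maximizers with $L\ge s_0$. Otherwise we would find $L_n\ge n$ and normalized maximizers $f_n$ with $\liminf\|f_n\|_n>0$, contrary to Proposition \ref{pro:comp}. Iterating gives $y(2^js_0)\le2^{-2^j}$, and so $\|f\|_s\lesssim e^{-cs}$ by monotonicity. Lemma \ref{lem:prop} gives the same kind of bound for $u(r)$. Interpolating on unit intervals with the uniform bounds on the derivatives, we find
\begin{equation}\label{eq:decay}
 |u(r,x)|+|u_x(r,x)|\lesssim e^{-c|x|},\qquad0\le r\le1,\quad|x|\le L/2 .
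\end{equation}
Fix a limit $\psi$ as in Proposition \ref{pro:comp}. Then $T_r\psi$ satisfies \eqref{eq:decay} for all $x\in\R$.

Let $0\le\chi\le1$ be smooth, supported in $(-L/2,L/2)$ and equal to $1$ on $[-L/4,L/4]$, with $|\chi'|+|\chi''|\lesssim1$. As a function on the line, $\chi u$ satisfies
\[
 (i\partial_r+\partial_x^2)(\chi u)=2\chi'u_x+\chi''u .
\]
The right side is $O(e^{-cL})$ in $L^2$. By Duhamel's formula, $\chi u(r)$ is within $O(e^{-cL})$ in $L^2(\R)$ of the free evolution of $\chi f$ on the line. Both functions are bounded in $H^1$, so the integrals of their fourth powers differ by $O(e^{-cL})$. Since $\|\chi f\|\le1$, another use of \eqref{eq:decay} gives
\[
 \omega_1^*\ge\cQ_\R(\chi f)\ge\omega_1(L)-Ce^{-cL}.
\]
The same argument applies to $\chi T_r\psi$, viewed as a function on $\T_L$. It gives $\omega_1(L)\ge\cQ(\chi\psi)\ge\omega_1^*-Ce^{-cL}$.
\end{proof}

\section{Examples}\label{sec:ex}

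\subsection{Solutions that are not entire}

We perturb a two-mode solution and follow it along the imaginary axis. There it satisfies a Volterra system with positive coefficients, which blows up.

\begin{pro}\label{pro:ex}
There is an absolute constant $M$ with the following property. For every sufficiently large $B\in\frac\pi2+2\pi\N$, there is a real sequence $a$ with $\|a\|\ge1$ such that
\begin{equation}\label{eq:ex}
 (a_k^2-1)a_k=\sum_{p,q\ne0}\sinc(Bpq)\,a_{k+p}a_{k+q}a_{k+p+q},\qquad k\in\Z,
\end{equation}
and
\[
 \frac{e^{-11}}B\le\limsup_{|k|\to\infty}|a_k|^{1/|k|}\le\frac MB .
\]
\end{pro}

\begin{proof}
Put $\eps=1/B$. The number $\sin(Bpq)$ vanishes unless $p$ and $q$ are both odd, in which case it equals $-(-1)^{(p+q)/2}$. Let $c_k=a_k$ for odd $k$, and $c_k=(-1)^{k/2}a_k$ for even $k$. Then \eqref{eq:ex} becomes
\begin{equation}\label{eq:c}
 c_k-c_k^3=(-1)^k\eps\sum_{p,q\text{ odd}}\frac{c_{k+p}c_{k+q}c_{k+p+q}}{pq}.
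\end{equation}

\emph{Step 1: construction.} For $\eps<1/M$, let $X$ be the space of real sequences with norm $\sum w_k|c_k|$, where
\[
 w_k=(M\eps)^{\frac12-|k-\frac12|}\ge1 .
\]
Since $w_k\le(M\eps)^{-1}w_{k+p}w_{k+q}w_{k+p+q}$, the right side of \eqref{eq:c} comes from a trilinear map on $X$ of norm at most $1/M$. Write $c=c^0+z$ with $c^0=\bone_{\{0,1\}}$. The left side equals $(1-3c^0)z-3c^0z^2-z^3$. Pointwise products, and division by $1-3c^0$, have norm at most $1$ on $X$. For large $M$, the contraction principle therefore gives a solution with $\|z\|_X\lesssim1/M$, uniformly in $\eps$.

The right side of \eqref{eq:c} is then $\eps(\bone_{\{2\}}-\bone_{\{-1\}})$ up to an error $O(M^{-2})$ in $X$. At $k=2$ and $k=-1$, this error is $O(\eps/M)$. Fix $M$ so large that, for all small $\eps$,
\[
 \|c\|\ge1,\qquad\|c\|_X\le3,\qquad c_0,\ c_1,\ c_2/\eps,\ -c_{-1}/\eps\ \ge\tfrac12 .
\]
This proves the upper bound.

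\emph{Step 2: rescaling.} We define four sequences indexed by half-integers:
\begin{align*}
 b^1_\alpha&=\eps^{\frac12-\alpha}c_{\frac12+\alpha},& b^3_\alpha&=\eps^{\frac12-\alpha}c_{\frac12-\alpha},&&\alpha\in\tfrac12+2\Z,\\
 b^2_\alpha&=\eps^{\frac12-\alpha}c_{\frac12+\alpha},& b^4_\alpha&=-\eps^{\frac12-\alpha}c_{\frac12-\alpha},&&\alpha\in\tfrac32+2\Z .
\end{align*}
In each of them, the entry with the smallest positive index is at least $\frac12$. Moreover,
\begin{equation}\label{eq:b}
 |b^i_\alpha|\le3M^\alpha\quad(\alpha>0),\qquad|b^i_\alpha|\le3(M\eps^2)^{|\alpha|}\quad(\alpha<0).
\end{equation}
Let $(i,l,m)$ range over $(1,2,4)$, $(2,1,3)$, $(3,4,2)$ and $(4,3,1)$. In each case the signs in \eqref{eq:c} cancel, and we obtain
\begin{equation}\label{eq:beq}
 b^i_\sigma=\eps^{2\sigma-1}(b^i_\sigma)^3+\sum_{\alpha+\beta+\eta=\sigma}\frac{b^l_\alpha b^l_\beta b^m_\eta}{(\alpha+\eta)(\beta+\eta)} .
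\end{equation}
Both factors in the denominator are odd integers.

Suppose that the lower bound of the proposition fails. Let $x_0<0$ be a constant, depending only on $M$, to be fixed below. For small $\eps$, the series
\[
 u_i(x)=\sum_\alpha b^i_\alpha e^{\alpha x}
\]
then converge absolutely and uniformly on $[2x_0-11,11]$. Multiply \eqref{eq:beq} by $e^{\sigma x}$ and sum over $\sigma$. In the triple sum, write $e^{\sigma x}=e^{-\eta x}e^{(\alpha+\eta)x}e^{(\beta+\eta)x}$, and apply twice the identity
\[
 \frac{e^{\lambda x}}\lambda=\frac{e^{\lambda x_0}}\lambda+\int_{x_0}^xe^{\lambda s}\,ds .
\]
For $x_0\le x\le11$, this gives
\begin{equation}\label{eq:volt}
\begin{aligned}
 u_i(x)={}&F_i(x)+A_i(x-x_0)+2\int_{x_0}^xK_i(x-s)u_l(s)\,ds\\
 &+\int_{x_0}^x\int_{x_0}^xu_l(s)u_l(t)u_m(s+t-x)\,ds\,dt,
\end{aligned}
\end{equation}
where $F_i(x)=\sum_\sigma\eps^{2\sigma-1}(b^i_\sigma)^3e^{\sigma x}$ and
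\[
 A_i(y)=\sum_{\alpha,\beta,\eta}\frac{b^l_\alpha b^l_\beta b^m_\eta\,e^{(\alpha+\beta)x_0+\eta(x_0-y)}}{(\alpha+\eta)(\beta+\eta)},\qquad
 K_i(y)=\sum_{\beta,\eta}\frac{b^l_\beta b^m_\eta\,e^{\beta x_0+\eta(x_0-y)}}{\beta+\eta}.
\]

\emph{Step 3: positivity.} In each of the series $u_i(x_0-y)$, $K_i(y)$ and $A_i(y)$, consider the terms whose indices are all positive. The one with the smallest indices is positive, with a lower bound independent of $\eps$. By \eqref{eq:b}, we can fix $x_0=x_0(M)$ so negative that, for every $y\ge0$, this term is at least twice the sum of the moduli of the others. The terms with a negative index sum to $O(\eps)$ for $0\le y\le11-x_0$. So for small $\eps$, all three series are bounded below on this range by a positive constant independent of $\eps$.

By \eqref{eq:b} again, on $[x_0,11]$ we have $F_2,F_4=O(\eps)$ and $F_1,F_3\ge\frac18e^{x/2}-O(\eps)$. Thus for small $\eps$ the sum $F_i(x)+A_i(x-x_0)$ is positive, and it is at least $\frac18e^{x/2}$ for $i=1,3$. Now \eqref{eq:volt} rules out a first zero of $\min_iu_i$ in $(x_0,11]$. All four functions are therefore positive on $[2x_0-11,11]$.

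\emph{Step 4: blow-up.} All terms that we discard from \eqref{eq:volt} are now nonnegative. Hence $u_1,u_3\ge\frac18e^{x/2}\ge8$ on $[9,11]$. Also, for $10\le x\le11$ and $0<\delta\le\frac12$,
\begin{equation}\label{eq:blow}
 u_i(x)\ge\delta^2\Big(\min_{[x-2\delta,x]}u_l\Big)^2\min_{[x-2\delta,x]}u_m .
\end{equation}
Taking $\delta=\frac12$ gives $u_2,u_4\ge8$ on $[10,11]$. This is the case $n=0$ of the claim that all $u_i\ge2^{n+3}$ on $[11-2^{-n},11]$. The claim passes from $n$ to $n+1$ by \eqref{eq:blow} with $\delta=2^{-n-2}$. So $u_i(11)=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Here $B=\pi j/(2l^2)$. If $m$ is an odd multiple of $l$, then $Bm^2\in\frac\pi2+2\pi\Z$. For large $m$, apply Proposition \ref{pro:ex} with $Bm^2$ in place of $B$. Put the $k$-th entry of the resulting sequence at the site $mk$, and put zeros at all other sites. The new sequence solves \eqref{eq:F} with $\omega=(2\|a\|^2-1)/L>0$, so \eqref{eq:nonres} holds. The maximal strip of analyticity has half-width $(\log(Bm^2)+O(1))/(hm)$, which tends to $0$ as $m\to\infty$.
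\end{proof}

\subsection{Rough solutions at the resonant frequency}

Other dispersion maps lead to the operator $Q_\varrho$, in which $dr$ is replaced by $\varrho(r)\,dr$ for a probability density $\varrho$; see \cite{EHL,GH}. Piecewise constant maps give step functions. Let $\varrho$ be such a density on $[0,1]$. In Section \ref{sec:not}, the factor $\sinc(Bpq)$ is then replaced by
\begin{equation}\label{eq:rho}
 \int_0^1e^{2iB(r-\frac12)pq}\varrho(r)\,dr=O_\varrho\Big(\min\Big(1,\frac1{B|pq|}\Big)\Big).
\end{equation}
Lemma \ref{lem:multi} changes only by a constant factor, so Theorem \ref{thm:all} holds for $Q_\varrho$ with the same proof. In this generality, \eqref{eq:nonres} is necessary.

\begin{pro}\label{pro:rough}
Let $L=2\sqrt\pi$. Let $\varrho=1+\frac2\pi$ on $[\frac14,\frac34]$, and $\varrho=1-\frac2\pi$ on the rest of $[0,1]$. If $g\in L^2(\T_L)$ is supported in $[-L/8,L/8]$, then $f=T_{1/2}^{-1}g$ solves
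\[
 Q_\varrho(f)=\frac2L\|f\|^2f .
\]
In particular, there are weak solutions that lie in no $H^s$ with $s>0$.
\end{pro}

\begin{proof}
Here $B=\pi$. For $pq\ne0$, the integral in \eqref{eq:rho} equals
\[
 \frac{4\sin(\pi pq/2)}{\pi^2pq}=s_ps_q,\qquad s_p=\frac{2\sin(\pi p/2)}{\pi p}.
\]
The symmetric partial sums of $\sum_{p\ne0}s_pe^{ipy}$ are uniformly bounded and converge to $\sgn\cos y$. With $a=\hat g$, we have
\begin{multline*}
 a_{k+p}a_{k+q}\overline{a_{k+p+q}}\\
 =L^{-3/2}\iiint g(x)g(y)\overline{g(z)}\,e^{-ihk(x+y-z)}e^{ihp(z-x)}e^{ihq(z-y)}\,dx\,dy\,dz .
\end{multline*}
Almost everywhere on the support of the integrand, $h|z-x|$ and $h|z-y|$ are less than $\pi/2$. Multiply by $s_ps_q$ and sum over $p,q\ne0$. Dominated convergence gives $N(a)_k=L^{-1}|a_k|^2a_k$. This is \eqref{eq:F} with $\dav=0$ and $\omega=2\|a\|^2/L$.
\end{proof}

\end{document}
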